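\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Prescribing the Odd Betti Numbers of a Symplectic Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact symplectic manifold of dimension $2n$. When $M$ is K\"ahler, its Betti numbers are unimodal: $b_j\le b_{j+2}$ for $j\le n-2$. We show that in the symplectic category, Poincar\'e duality is the only constraint on the odd Betti numbers. In particular, unimodality fails in both odd and even degrees, and it fails for manifolds with Hamiltonian actions of tori of any rank. The construction uses chambers of a moment map which have the same reduced space but very different Kirwan kernels.
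\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold of dimension $2n$, with Betti numbers $b_j$. Poincar\'e duality gives $b_j=b_{2n-j}$, and it forces $b_n$ to be even when $n$ is odd. If $\omega$ is K\"ahler, the hard Lefschetz theorem also gives
\begin{equation}\label{eq:unimodal}
b_j\le b_{j+2}\qquad\text{for } 0\le j\le n-2 .
\end{equation}
The odd (or even) Betti numbers are called {\em unimodal} if \eqref{eq:unimodal} holds for all odd (or even) $j$. Many symplectic manifolds fail the hard Lefschetz theorem, but we know of no earlier example which fails \eqref{eq:unimodal}. The purpose of this article is to construct such examples, and more generally to determine all possible odd Betti numbers.

The problem has mostly been studied in the presence of symmetry. S.~Tolman asked whether \eqref{eq:unimodal} holds when $M$ has a Hamiltonian circle action with isolated fixed points \cite{JHKLM}. Y.~Cho and M.~K.~Kim proved this in dimension 8 \cite{CK}, and Cho has recently treated dimension 10 \cite{Cho}. N.~Lindsay posed the question for an arbitrary nontrivial Hamiltonian circle action \cite[Question 1.2]{Li:odd}. He obtained positive results for the even Betti numbers in \cite{Li:even}, and for the odd Betti numbers in dimensions 6, 8 and 10, under progressively stronger symmetry assumptions, in \cite{Li:odd}. On the side of constructions, R.~Gompf showed that $b_1$ can be prescribed arbitrarily when $n\ge2$ \cite{Gompf}. We prescribe all of the odd Betti numbers at once.

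\begin{theorem}\label{th:main}
Let $n\ge2$, and let $\beta_1,\beta_3,\dots,\beta_{2n-1}$ be nonnegative integers such that $\beta_j=\beta_{2n-j}$, and such that $\beta_n$ is even if $n$ is odd. Then there is a compact connected symplectic manifold $M$ of dimension $2n$ with $b_j(M)=\beta_j$ for every odd $j$. Its fundamental group may be taken to be free, so that $M$ is simply connected if $\beta_1=0$.
\end{theorem}

For instance, there is a symplectic 6-manifold with $b_1=1$ and $b_3=0$. In Section~\ref{se:applications} we deduce that there is a symplectic 8-manifold with $b_2>b_4$. We also answer Lindsay's question in the negative, in dimension 10 for the odd Betti numbers and in dimension 12 for the even ones. The dimensions 6, 8 and 10 are the smallest possible for the respective statements.

Our starting point is a theorem of R.~Goldin, T.~Holm and L.~Jeffrey \cite{GHJ}. For a Hamiltonian $T$-manifold $V$ and a regular value $p$ of the moment map, let $I_p$ denote the kernel of the Kirwan map
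$$
\kappa_p:H^*_T(V)\longrightarrow H^*(V_p)
$$
to the reduced space. They prove that, for isolated fixed points, $I_p\neq I_q$ whenever $p$ and $q$ lie in different chambers, even if the reduced spaces are isomorphic. Their method is to take a Morse-Thom class attached to a wall between $p$ and $q$. It lies in one kernel because of its support, and a localization formula shows that it does not lie in the other.

The difficulty in violating \eqref{eq:unimodal} is that a construction which creates a class $a$ tends to create $[\omega]a$ as well. In a symplectic sum, odd classes come from classes on the gluing hypersurface which extend to neither side, and these usually occur in many degrees. We remove the unwanted ones by inserting a Hamiltonian $S^1$-manifold whose first and last chambers $p,q$ have the same reduced space, a K3 surface. We arrange so many walls between them that the Morse-Thom classes give
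$$
\kappa_q(I_p)=H^{>0}(V_q).
$$
Such an insertion kills the classes of positive degree on the K3 surface and preserves the class of degree zero.

Two ingredients of the insertion come from the study of non-Hamiltonian circle actions. D.~McDuff \cite{McD:moment} used wall crossing to make a family of reduced spaces close up. Tolman \cite{To} did so with K3 surfaces, using the Torelli theorem to match the symplectic forms. We use both ideas.

\begin{rem}
The actions in our examples have fixed components of positive dimension. Tolman's question for isolated fixed points is not settled here. We also do not prescribe the even Betti numbers exactly; Corollary~\ref{cor:even} prescribes their ratios asymptotically.
\end{rem}

\section{Background}

Cohomology has rational coefficients unless we say otherwise. We call a space {\em even} if its cohomology vanishes in all odd degrees.

\subsection{Equivariant Morse theory}

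Let $V$ be a compact connected Hamiltonian $S^1$-manifold with moment map $\Phi$, and write $H^*_{S^1}(pt)=\Q[x]$. For a component $F$ of the fixed point set, let $e_F$ be the equivariant Euler class of its normal bundle. Let $e_F^-$ be that of its negative normal bundle, whose real rank $\lambda_F$ is even. We use the following standard facts; see \cite{Kirwan} and \cite[\S2.2]{GHJ}.

\begin{theorem}\label{th:morse}
With the notation above:
\begin{enumerate}
\item $b_j(V)=\sum_F b_{j-\lambda_F}(F)$.
\item A class in $H^*_{S^1}(V)$ which vanishes on every $F$ is zero. If it vanishes on all components below the level of $F$, then its restriction to $F$ is a multiple of $e_F^-$.
\item For each $F$ there is a {\em Morse-Thom class} $\tau_F\in H^{\lambda_F}_{S^1}(V)$ which restricts to $e_F^-$ on $F$, and to zero on all components below the level of $F$.
\end{enumerate}
\end{theorem}

The localization formula \cite{AB} says that for $u\in H^j_{S^1}(V)$ with $j<\dim V$,
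\begin{equation}\label{eq:localization}
\sum_F\int_F\frac{u|_F}{e_F}=0 .
\end{equation}

\subsection{The symplectic sum}

In the next theorem, $X$ and $D$ may be disconnected.

\begin{theorem}[Gompf \cite{Gompf}]\label{th:sum}
Let $X$ and $D$ be compact symplectic manifolds of dimensions $2n$ and $2n-2$. Let $i_1,i_2:D\to X$ be symplectic embeddings with disjoint images and opposite normal Euler classes. Remove tubular neighborhoods of the two images, and identify the boundary circle bundles by an isomorphism over $D$ which reverses the fibers. The resulting manifold $M$ has a symplectic form which agrees with that of $X$ away from the gluing region.
\end{theorem}

Suppose that a circle acts on $X$, fixing the two copies of $D$ and rotating their normal bundles with weights $1$ and $-1$. Then the sum can be formed equivariantly, as the inverse of a symplectic cut \cite{Lerman}.

The following computation is of a familiar kind; compare \cite{Kovalev}.

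\begin{lemma}\label{le:sum}
In Theorem~\ref{th:sum}, suppose that $X$ and $D$ are even. Let $d_k$ be the dimension of the cokernel of
$$
\rho=i_1^*-i_2^*:H^{2k}(X)\longrightarrow H^{2k}(D).
$$
Then $b_{2k+1}(M)=d_k+d_{n-1-k}$.
\end{lemma}

\begin{proof}
Let $X_0$ be obtained from $X$ by identifying the two copies of $D$. By Mayer-Vietoris, $H^{2k+1}(X_0)$ is the cokernel of $\rho$ in degree $2k$, and $H^{2k+2}(X_0)$ injects into $H^{2k+2}(X)$.

There is a collapsing map $M\to X_0$ whose fibers are circles over $D$ and points elsewhere. Since $D$ is even, its Leray sequence gives
$$
0\to H^{2k+1}(X_0)\to H^{2k+1}(M)\to H^{2k}(D)\to H^{2k+2}(X_0).
$$
Pulling the collapsing map back to $X$ gives the real oriented blow-up of $X$ along the two copies of $D$, whose Leray sequence is the Gysin sequence. The gluing reverses the circles. So by naturality the last arrow, followed by the injection into $H^{2k+2}(X)$, is $\pm(i_{1!}-i_{2!})$. This map is Poincar\'e dual to $\pm\rho$ in degree $2(n-1-k)$. Its kernel therefore has dimension $d_{n-1-k}$.
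\end{proof}

\subsection{Symplectic forms on a K3 surface}

Let $\Lambda=U^3\oplus E_8(-1)^2$ be the K3 lattice, of signature $(3,19)$. A {\em root} is a vector $\delta\in\Lambda$ with $\delta^2=-2$. Put
$$
\cP=\{\xi\in\Lambda\otimes\R:\ \xi^2>0\}.
$$
We call $\xi\in\cP$ {\em generic} if $\xi\cdot v\neq0$ for all nonzero $v\in\Lambda$.

Let $\cM$ be the manifold of pairs $(\Pi,\xi)$, where $\Pi\subset\Lambda\otimes\R$ is an oriented positive definite plane, $\xi\in\cP\cap\Pi^\perp$, and no root is orthogonal to both $\Pi$ and $\xi$. A marked K3 surface with a K\"ahler class determines such a pair, with $\Pi$ spanned by the real and imaginary parts of a holomorphic 2-form.

\begin{theorem}[Torelli theorem and surjectivity of periods {\cite[Ch.~VIII, \S\S12--14]{BHPV}}]\label{th:torelli}
This assignment identifies $\cM$ with the set of isomorphism classes of marked K3 surfaces with a K\"ahler class. These surfaces form a smooth family over $\cM$.
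\end{theorem}

Orient the positive 3-planes in $\Lambda\otimes\R$ continuously, and let $\cM^+$ consist of the pairs for which $\Pi\oplus\R\xi$ is positively oriented. The projection $\cM^+\to\cP$ is a surjective submersion. Its fiber over $\xi$ is the space of positive planes in $\xi^\perp$ with a locally finite union of submanifolds of codimension two removed. Thus the fibers, and $\cM^+$ itself, are connected.

We may therefore fix a 4-manifold $S$, with $H^2(S;\Z)=\Lambda$, which underlies every marked surface in $\cM^+$. Call a 2-form $\sigma$ on $S$ {\em standard} if it is K\"ahler for a complex structure such that $(\Pi,[\sigma])\in\cM^+$. Parts (1)--(3) of the next lemma are in the spirit of \cite{To}.

\begin{lemma}\label{le:K3}
Standard forms have the following properties.
\begin{enumerate}
\item Two cohomologous standard forms differ by a diffeomorphism of $S$ which acts trivially on $\Lambda$.
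\item A closed form sufficiently close to a standard form is standard.
\item Every smooth path $[a,b]\to\cP$ lifts to a smooth path of standard forms.
\item Let $\xi$ be generic and let $\delta$ be a root with $\xi\cdot\delta>0$. Then $\xi$ contains a standard form whose complex structure admits a smooth rational curve of class $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
K\"ahler forms in the given classes can be chosen smoothly over $\cM^+$; take the Ricci-flat ones, for example. Any other K\"ahler form in the same class is isotopic to the chosen one, by convexity and Moser's theorem.

For (1), join two points of a fiber of $\cM^+\to\cP$ by a path, trivialize the family along it, and apply Moser's theorem. For (2), a local section of $\cM^+\to\cP$ gives a smooth family of standard forms $\sigma_\xi$ through the given form. A nearby closed form $\sigma'$ is close to $\sigma_{[\sigma']}$, and hence is isotopic to it. For (3), lift the path locally to $\cM^+$. Consecutive local lifts can be joined, because the projection is a submersion with connected fibers. Then trivialize the family along the lift.

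For (4), the plane $L=\R\xi+\R\delta$ has signature $(1,1)$, so $L^\perp$ has signature $(2,18)$. A very general positive plane $\Pi\subset L^\perp$ satisfies $\Pi^\perp\cap\Lambda=L\cap\Lambda$. This group is $\Z\delta$, since $\xi$ lies in no proper rational subspace. With a suitable orientation, $(\Pi,\xi)$ thus defines a surface in $\cM^+$ with Picard group $\Z\delta$. By Riemann-Roch, $\delta$ is effective. Every curve has class a positive multiple of $\delta$, so a divisor of class $\delta$ is reduced and irreducible. Its arithmetic genus is zero, so it is a smooth rational curve.
\end{proof}

\section{The Main Theorem and its Proof}

We first describe the Hamiltonian manifolds to be inserted, and show how their walls separate the kernels at the two ends.

\begin{definition}
A {\em link} is a compact connected Hamiltonian $S^1$-manifold $V$ of dimension 6, together with an invariant continuous map $\pi:V\to S$, such that the following hold.
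\begin{enumerate}
\item The minimum $S_-$ and the maximum $S_+$ of the moment map are 4-manifolds, with normal weights $1$ and $-1$. The map $\pi$ identifies each of them diffeomorphically with $S$, and their symplectic forms are standard.
\item The other fixed components $C_1,\dots,C_r$ are 2-spheres with normal weights $(1,-1)$, lying at strictly increasing levels.
\end{enumerate}
The {\em ends} of $V$ are the pairs $(\xi_\pm,\nu_\pm)\in\cP\times\Lambda$ given by the symplectic class and the normal Euler class of $S_\pm$. The {\em wall classes} are $\delta_j=\pi_*[C_j]\in\Lambda$. The link is {\em full} if its wall classes span $\Lambda\otimes\Q$.
\end{definition}

Inverting the action of a link exchanges its ends. If the upper end of one link is $(\xi,\nu)$ and the lower end of another is $(\xi,-\nu)$, then Lemma~\ref{le:K3}(1) allows us to form their equivariant sum. This is again a link, and its wall classes are those of the two summands.

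\begin{prop}\label{pr:kernels}
A full link $V$ is even and simply connected. The image of
$$
H^*(V)\longrightarrow H^*(S_-)\oplus H^*(S_+)
$$
consists of all pairs whose components of degree zero agree.
\end{prop}

\begin{proof}
Theorem~\ref{th:morse}(1) shows that $V$ is even. It is simply connected because it is built from $S_-$ by attaching cells of dimension at least two.

Let $\tau_j\in H^2_{S^1}(V)$ be a Morse-Thom class of $C_j$. The equivariant Poincar\'e dual of $S_+$ restricts to $-x+\nu_+$ on $S_+$, and to zero on the other fixed components. After adding a multiple of it to $\tau_j$, we may assume that $\tau_j|_{S_+}$ has no term in $x$, so that it is a class $\eta_j\in H^2(S)$.

Let $c_{ij}$ be the coefficient of $x$ in $\tau_j|_{C_i}$. Then $c_{ij}=0$ for $i<j$, and $c_{jj}=-1$. For $\alpha\in H^2(S)$, apply \eqref{eq:localization} to the class $\tau_j\cdot\pi^*\alpha$, which has degree 4. The minimum contributes nothing. The Euler class $e_{C_i}$ has leading term $-x^2$, and $e_{S_+}=-x+\nu_+$. We obtain
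$$
-\frac{\eta_j\cdot\alpha}{x}-\sum_i\frac{c_{ij}\,(\delta_i\cdot\alpha)}{x}=0 .
$$
As $\alpha$ is arbitrary,
\begin{equation}\label{eq:triangular}
\eta_j=\delta_j-\sum_{i>j}c_{ij}\,\delta_i .
\end{equation}
Hence the $\eta_j$ span the same space as the $\delta_j$, which is all of $H^2(S)$.

In ordinary cohomology, $\tau_j$ restricts to $(0,\eta_j)$. Multiplying by classes pulled back from $S$, we see that the image contains $0\oplus H^{>0}(S)$. The pulled back classes themselves give the diagonal, and the proposition follows.
\end{proof}

\begin{rem}
Let $p$ lie in the lowest chamber of $V$ and $q$ in the highest. Then $\tau_j\in I_p$ and $\kappa_q(\tau_j)=\eta_j$. Equation~\eqref{eq:triangular} thus gives the identity $\kappa_q(I_p)=H^{>0}(V_q)$ of the introduction.
\end{rem}

We now turn to the harder task, which is to produce full links.

\begin{prop}\label{pr:links}
For any generic $\xi_-,\xi_+\in\cP$ and any $\nu_-,\nu_+\in\Lambda$, there is a full link with ends $(\xi_\pm,\nu_\pm)$.
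\end{prop}

We construct the link from the path traced by its reduced symplectic class. A {\em broken line} is a continuous piecewise affine map $\gamma:[a,b]\to\cP$ whose velocities lie in $\Lambda$. At a corner the velocity changes from some $e$ to $e-\delta$, and we call $\delta$ the {\em drop}.

Say that $\delta$ is {\em available at $\xi$} if some standard form in the class $\xi$ admits an embedded symplectic sphere of class $\delta$. By Lemma~\ref{le:K3}(2), this is an open condition on $\xi$. A broken line is {\em admissible} if each drop is available at its corner.

\begin{lemma}\label{le:realize}
If $\gamma$ is admissible, there is a link with lower end $(\gamma(a),-\gamma'(a))$ and upper end $(\gamma(b),\gamma'(b))$, whose wall classes are the drops of $\gamma$.
\end{lemma}

\begin{proof}
Since links can be summed, it suffices to treat a straight segment, and an arbitrarily short piece of $\gamma$ around a corner.

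Suppose that $\gamma$ is straight, with velocity $e$. Lift it to a path $\sigma_t$ of standard forms. The derivatives $\dot\sigma_t$ represent the integral class $e$. So there are an $\R/\Z$-bundle $P\to S$ and a smooth family of connection forms $\theta_t$ with $d\theta_t=\dot\sigma_t$. The form
$$
\sigma_t+dt\wedge\theta_t
$$
on $P\times[a,b]$ is closed, nondegenerate and invariant, and $t$ is a moment map. Collapsing the circles at $t=a$ and $t=b$, as in \cite{Lerman}, gives an $S^2$-bundle over $S$. It is a link with no walls, and its ends are $(\gamma(a),-e)$ and $(\gamma(b),e)$.

Now suppose that $\gamma$ has a corner at $\gamma(0)=\xi$, with incoming velocity $e$ and drop $\delta$. Let $\sigma$ be a standard form in $\xi$ with a symplectic sphere $C$ of class $\delta$, and let $\eta$ be a closed form representing $e$. Choose $s_0>0$, as small as we please, such that $\sigma+t\eta$ is standard and is symplectic on $C$ for $|t|\le s_0$. For $0\le s\le s_0$, let $(V_s,\Omega_s)$ be the link built from the forms $\sigma+t\eta$ with $-s_0\le t\le s$.

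Let $f:\widetilde V_s\to V_s$ be the equivariant blow-up along $C\subset S_+$. There is an invariant closed 2-form $\zeta$, supported near the exceptional divisor and dual to its negative, such that $f^*\Omega_s+\epsilon\zeta$ is symplectic for all small $\epsilon>0$; see \cite{McD:blowup}. These data can be chosen smoothly in $s$, so a single bound on $\epsilon$ works for all $s\in[0,s_0]$. We take $s=\epsilon$.

The action on the blow-up is Hamiltonian, since the blow-up is simply connected. It has one new fixed component, a copy of $C$ with normal weights $(1,-1)$. The proper transform of $S_+$ maps diffeomorphically onto $S_+$, and has normal Euler class $e-\delta$. Its symplectic form is $\sigma+\epsilon(\eta+\zeta|_{S_+})$, which lies in the class $\xi+\epsilon(e-\delta)$ and is standard for small $\epsilon$ by Lemma~\ref{le:K3}(2). We have therefore realized $\gamma|_{[-s_0,\epsilon]}$.
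\end{proof}

The next lemma provides enough drops.

\begin{lemma}\label{le:roots}
Let $\xi$ be generic. Every $v\in\Lambda$ with $\xi\cdot v>0$ is a sum of roots which are available at $\xi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:K3}(4), it is enough to write $v$ as a sum of roots which pair positively with $\xi$.

The isometries of $\Lambda$ act transitively on primitive vectors of any given square \cite[Ch.~14]{Huy}, and $U$ contains primitive vectors of every even square. So there is a splitting $\Lambda=\Lambda'\oplus U^2$ with $v\in\Lambda'\cong U\oplus E_8(-1)^2$. The lattice $\Lambda'$ is generated by roots. Indeed $E_8(-1)$ is, and an isotropic vector $u\in U$ is the difference of the roots $u+\alpha$ and $\alpha$, for any root $\alpha\in E_8(-1)$. Write $v=\delta_1+\dots+\delta_s$ with roots $\delta_i\in\Lambda'$.

Let $I\subset U^2$ be a totally isotropic sublattice of rank two. Then $\delta_i+w$ is a root for every $w\in I$. Since $\xi$ is generic, $\xi\cdot I$ is dense in $\R$. Choose $w_1,\dots,w_{s-1}\in I$ so that each $\xi\cdot(\delta_i+w_i)$ is close to $\xi\cdot v/s$, and put $w_s=-(w_1+\dots+w_{s-1})$. The roots $\delta_i+w_i$ have the required properties.
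\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:links}]
Since $\Lambda$ has three positive directions, there is a class $\xi_*\in\cP$ orthogonal to both $\xi_-$ and $\xi_+$. Choose an open neighborhood $N$ of $\xi_*$ such that for every $\xi\in N$, and for both signs, the segment from $\xi_\pm$ to $\xi$ lies in $\cP$ and
\begin{equation}\label{eq:signs}
\xi_\pm\cdot(\xi-\xi_\pm)<0<\xi\cdot(\xi-\xi_\pm).
\end{equation}
Let $N_\pm$ be the set of $\xi\in N$ for which there is a full link with ends $(\xi_\pm,\nu_\pm)$ and $(\xi,0)$. We show that the interior of $N_-$ is dense in $N$.

The rays from $\xi_-$ with direction in $\Lambda$ are dense. As $\xi_-$ is generic, all but countably many points of $\cP$ on such a ray are generic. So it suffices to show that every generic point
$$
\xi=\xi_-+te\in N,\qquad e\in\Lambda,\ t>0,
$$
lies in the closure of the interior of $N_-$.

Choose roots $\alpha_1,\dots,\alpha_{22}$ which span $\Lambda\otimes\Q$, with signs such that $\xi_-\cdot\alpha_i>0$. They are available at $\xi_-$. By \eqref{eq:signs} we have $\xi_-\cdot e<0<\xi\cdot e$. After replacing $e$ by a large multiple and rescaling $t$, we may assume that
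$$
\xi_-\cdot(-\nu_--e-\alpha_1-\dots-\alpha_{22})>0 .
$$
By Lemma~\ref{le:roots}, $-\nu_--e$ is a sum of roots available at $\xi_-$, among which are all the $\alpha_i$. Likewise $e$ is a sum of roots available at $\xi$.

Consider a broken line which starts at $\xi_-$ with velocity $-\nu_-$. It first drops by the roots of the first sum, one at a time, and so reaches the velocity $e$. It keeps this velocity for time $t$. It then drops by the roots of the second sum, and ends with velocity $0$. Let $f_1,\dots,f_l$ be the velocities of all segments other than the long one, and let $t_1,\dots,t_l>0$ be their durations. The endpoint is
$$
\xi+t_1f_1+\dots+t_lf_l .
$$
When the $t_i$ are small, this broken line stays in $\cP$. It is then admissible, because availability is an open condition, and Lemma~\ref{le:realize} gives a full link.

The vectors $f_i$ span $\Lambda\otimes\R$, provided that we list the $\alpha_i$ first among the drops, for then each $\alpha_i$ is a difference of two of them. Hence the endpoints fill an open set with $\xi$ in its closure, as required.

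The same argument shows that the interior of $N_+$ is dense in $N$. So there is a point $\xi\in N_-\cap N_+$. Sum the two corresponding links along their ends $(\xi,0)$, after inverting the action on the second.
\end{proof}

Links allow us to remove odd cohomology. We also need manifolds which create it in exactly one degree. Fix a generic class $\xi$ and a root $\delta$ with $\xi\cdot\delta>0$. Give $S$ the K\"ahler structure of Lemma~\ref{le:K3}(4), with its rational curve $C$ of class $\delta$.

\begin{lemma}\label{le:block}
For each $k\ge1$ there is an even, simply connected, compact K\"ahler manifold $Y_k$ of complex dimension $2k+1$, containing disjoint connected complex hypersurfaces $D_k$ and $F_k$, such that:
\begin{enumerate}
\item $D_k$ is symplectomorphic to a product $S^k$ of standard forms in the classes $\xi-\epsilon\delta,\xi,\dots,\xi$, where $\xi-\epsilon\delta$ is generic. Its normal Euler class is $-\delta$, pulled back from the first factor.
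\item $F_k$ is even and simply connected, and has trivial normal bundle. The cokernel of $H^*(Y_k)\to H^*(F_k)$ is one-dimensional and lies in degree $2k$.
\item Some embedded sphere in $Y_k$ misses $D_k$ and meets $F_k$ transversally in one point.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=S^k$ and $H=C\times S^{k-1}$, and choose a point $p\in H$. We blow up $K\times\CP^1$ three times.

First blow up $H\times\{\infty\}$. Let $D_k\cong K$ be the proper transform of $K\times\{\infty\}$; its normal bundle is $\cO(-H)$. Let $\Gamma$ be the proper transform of $\{p\}\times\CP^1$. It is disjoint from $D_k$, and its normal bundle is $\cO(-1)\oplus\cO^{2k-1}$. To see this, take local coordinates $z_1,\dots,z_{2k}$ at $p$ with $H=\{z_1=0\}$, and a coordinate $s$ on $\CP^1$ vanishing at $\infty$. Near that point of $\Gamma$, the functions $z_1/s,z_2,\dots,z_{2k}$ are normal coordinates.

Next blow up $\Gamma$. The exceptional divisor $E$ is the bundle of lines in $\cO(-1)\oplus\cO^{2k-1}$. The inclusion $\cO(-1)\subset\cO^2$ exhibits $E$ as the blow-up of $\CP^{2k}$, with coordinates $[y_0:y_1:z_2:\dots:z_{2k}]$, along $\{y_0=y_1=0\}$. Choose a nondegenerate binary quadratic form $g$ which does not vanish at $0\in\CP^1$. Let $Z\subset E$ be the preimage of the smooth quadric
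$$
g(y_0,y_1)+z_2^2+\dots+z_{2k}^2=0 .
$$
Then $Z$ is the blow-up of a smooth quadric of dimension $2k-1$ along a smooth quadric of dimension $2k-3$, which is empty if $k=1$. In particular $Z$ is smooth and even. Its fiber $Z_0$ over $0\in\CP^1$ is a smooth quadric of dimension $2k-2$.

Finally blow up $Z$, which has codimension two. Let $Y_k$ be the result, and let $F_k$ be its fiber over $0\in\CP^1$. The centers $\Gamma$ and $Z$ are transverse to this fiber, so $F_k$ is obtained from $K$ by blowing up $p$ and then $Z_0$. All of the centers are even, and hence so are $Y_k$ and $F_k$. Both are simply connected.

The blow-up formula for cohomology commutes with restriction to a transverse hypersurface. The cohomology of $K$ extends to the first blow-up by pullback, and $H^*(\Gamma)\to H^*(p)$ is onto. So the cokernel in (2) is the cokernel of $H^*(Z)\to H^*(Z_0)$, shifted up in degree by two.

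The cohomology of $Z_0$ is the direct sum of the span of the powers of the hyperplane class and one primitive line in degree $2k-2$. The powers of the hyperplane class extend to $Z$. The reflection $z_2\mapsto-z_2$ acts trivially on $H^*(Z)$, since the cohomology of an odd-dimensional quadric is generated by the hyperplane class. It acts by $-1$ on the primitive line, since it exchanges the two rulings of $Z_0$. Hence the image of $H^*(Z)$ is exactly the span of the powers of the hyperplane class, and (2) follows.

Give $Y_k$ a K\"ahler form by performing small blow-ups, the first of size $\epsilon$. All but countably many choices make $\xi-\epsilon\delta$ generic. The last two blow-ups miss $D_k$, so the K\"ahler class of $D_k$ is as stated in (1). Its K\"ahler form is isotopic to a product form by Moser's theorem. For (3), take the proper transform of $\{p'\}\times\CP^1$, where $p'\in H\setminus\{p\}$.
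\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that $n=2m+1$ is odd. We form $M$ as a symplectic sum of the following even, simply connected pieces of dimension $2n$. Unless we specify otherwise, each factor $S$ carries the standard form in the class $\xi$.

The {\em center} is $S^m\times\CP^1$. It contains as many disjoint hypersurfaces $S^m\times\{pt\}$ as we need, all with trivial normal bundle. We call these its fibers.

A {\em block of type $k$}, for $1\le k\le m$, is $Y_k\times S^{m-k}$. It contains the hypersurfaces $D_k\times S^{m-k}$ and $F_k\times S^{m-k}$.

A {\em chain of length $l$ over $G$} is a sequence of pieces
$$
G\times S^{i-1}\times V_i\times S^{l-i},\qquad i=1,\dots,l,
$$
in which each $V_i$ is a full link, and the upper end of each piece is glued to the lower end of the next. Unless we specify otherwise, both ends of each $V_i$ are $(\xi,0)$. Such links exist by Proposition~\ref{pr:links}. A chain joins two copies of $G\times S^l$ in other pieces. If $l=0$, those copies are glued directly. By Lemma~\ref{le:K3}(1), we may take all the gluing maps to be products which act trivially on cohomology.

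Put $a_k=\beta_{2k+1}$ for $0\le k<m$, and put $a_m=\beta_n/2$. Assemble the pieces as follows.
\begin{enumerate}
\item Choose $a_0$ pairs of fibers of the center. Join the two fibers in each pair by a chain of length $m$ over a point.
\item For each $1\le k\le m$, take $a_k$ pairs of blocks of type $k$. In each pair, join the two copies of $F_k\times S^{m-k}$ by a chain of length $m-k$ over $F_k$.
\item In each pair of blocks, join one of the two copies of $D_k\times S^{m-k}$ to a new fiber of the center, by a chain of length $m$ over a point. In this chain, take the lower end of $V_1$ to be $(\xi-\epsilon\delta,\delta)$.
\end{enumerate}
At every gluing the symplectic forms agree and the normal Euler classes are opposite. Theorem~\ref{th:sum} therefore gives a compact connected symplectic manifold $M$. Let $\mathcal G$ be the graph whose vertices are the center and the blocks, and whose edges are the chains. It is connected, and $b_1(\mathcal G)=a_0$.

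\begin{claim}
In the notation of Lemma~\ref{le:sum}, $d_k=a_k$ for $0\le k\le m$, and $d_k=0$ for $k>m$.
\end{claim}

Consider one chain. It involves $l+1$ gluing hypersurfaces, and so it contributes $l+1$ copies of $H^*(G\times S^l)$ to the target of $\rho$. Let $J_i\subset H^*(G\times S^l)$ be the ideal generated by the classes of positive degree on the $i$-th factor $S$. By Proposition~\ref{pr:kernels} and the K\"unneth formula, the classes on the $i$-th piece restrict to exactly the pairs $(u,v)$ with $u\equiv v\pmod{J_i}$. Dividing by the images of all $l$ pieces therefore identifies the $l+1$ copies with one another, and leaves
$$
H^*(G\times S^l)/(J_1+\dots+J_l)=H^*(G).
$$
Thus $\rho$ has the same cokernel as the map
$$
H^*(\text{center})\oplus\bigoplus_{\text{blocks}}H^*(Y_k\times S^{m-k})\longrightarrow\bigoplus_{\text{chains}}H^*(G),
$$
given on each chain by the difference of the restrictions to $G\times\{pt\}$ at its two ends.

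In degree zero this is the coboundary map of $\mathcal G$, so $d_0=a_0$. In positive degrees the chains over a point contribute nothing. Each remaining chain joins two blocks of some type $k$, and these blocks meet no other remaining chain. Its contribution is the cokernel of $H^*(Y_k)\to H^*(F_k)$, which is one line in degree $2k$. This proves the claim.

Lemma~\ref{le:sum} now gives $b_{2k+1}(M)=a_k=\beta_{2k+1}$ for $k<m$, and $b_n(M)=2a_m=\beta_n$. Poincar\'e duality determines the other odd Betti numbers.

We next compute $\pi_1(M)$. Each piece is simply connected, so the fundamental group of the complement of its gluing hypersurfaces is normally generated by their meridians. In a full link, the meridians of $S_\pm$ are circle orbits. They contract in $V\setminus(S_-\cup S_+)$, because this connected invariant set contains a fixed point. The only gluing hypersurfaces which do not border a link are copies of $F_m$, and their meridians contract by Lemma~\ref{le:block}(3). By van Kampen's theorem, $\pi_1(M)\cong\pi_1(\mathcal G)$, which is free.

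Finally suppose that $n$ is even. Construct a manifold $M'$ of dimension $2n+2$, with free fundamental group, such that $b_j(M')=\beta_j$ for all odd $j<n$. Perturb and rescale its symplectic form so that its class is integral. By Donaldson's theorem \cite{Do}, $M'$ contains a compact symplectic hypersurface $M$ whose inclusion induces isomorphisms on homotopy and homology groups in degrees less than $n$. Then $M$ has the required odd Betti numbers below the middle degree, and hence in all odd degrees. Its fundamental group is that of $M'$.
\end{proof}

\section{Applications of the main theorem}\label{se:applications}

\subsection{The even Betti numbers}

Let $\Sigma_g$ be a compact oriented surface of genus $g$. For any compact manifold $X$,
\begin{equation}\label{eq:product}
b_{2k}(X\times\Sigma_g)=2g\,b_{2k-1}(X)+b_{2k}(X)+b_{2k-2}(X).
\end{equation}
For large $g$, the odd Betti numbers of $X$ thus control the even Betti numbers of the product. Taking $b_{2k-1}(X)=2c_k$ in Theorem~\ref{th:main}, we obtain the following.

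\begin{corollary}\label{cor:even}
Let $n\ge3$, and let $c_1,\dots,c_{\lfloor n/2\rfloor}$ be nonnegative integers. There are compact connected symplectic $2n$-manifolds $M_g$ such that, for $1\le k\le n/2$, the difference $b_{2k}(M_g)-4gc_k$ does not depend on $g$.
\end{corollary}

In particular, $b_2/b_4$ is unbounded among symplectic 8-manifolds. In lower dimensions, unimodality of the even Betti numbers says only that $b_0\le b_2$, which always holds.

\subsection{Hamiltonian torus actions}

The next corollary answers \cite[Question 1.2]{Li:odd}. The case $d=0$ imposes no symmetry.

\begin{corollary}\label{cor:hamiltonian}
Let $d\ge0$. In each of the following cases, there is a compact connected symplectic $2n$-manifold $M$ with an effective Hamiltonian action of a torus of dimension $d$ and with the stated property.
\begin{enumerate}
\item $n\ge2d+3$, and $b_{2d+1}>b_{2d+3}$.
\item $n\ge2d+4$, and $b_{2d+2}>b_{2d+4}$.
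\item $n\ge2d+5$, $M$ is simply connected, and $b_{2d+3}>b_{2d+5}$.
\item $n\ge2d+8$, $M$ is simply connected, and $b_{2d+6}>b_{2d+8}$.
\end{enumerate}
Each of these inequalities violates \eqref{eq:unimodal}.
\end{corollary}

\begin{proof}
For (1), put $r=n-d$. Let $X$ be a symplectic $2r$-manifold whose only nonzero odd Betti numbers are $b_1=b_{2r-1}=1$. Let $M=X\times\CP^d$, with the torus acting on the second factor. Since $2d+3<2r-1$, we have $b_{2d+1}(M)=1$ and $b_{2d+3}(M)=0$. For (2), multiply an example from (1) by $\Sigma_g$ with $g$ large, and use \eqref{eq:product}.

For (3), take instead a simply connected $X$ whose only nonzero odd Betti numbers are $b_3=b_{2r-3}=1$. Since $2d+5<2r-3$, we have $b_{2d+3}(M)=1$ and $b_{2d+5}(M)=0$. For (4), multiply an example from (3) by a smooth hypersurface of large degree in $\CP^4$. Its third Betti number tends to infinity with the degree, and its other Betti numbers are constant.
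\end{proof}

For circle actions, part (1) begins in dimension 10. The following proposition, which overlaps with the results of \cite{Li:odd}, shows that this cannot be lowered.

\begin{prop}
Let $M$ be a compact connected symplectic manifold of dimension $6$ or $8$ with a nontrivial Hamiltonian circle action. Then $b_1(M)\le b_3(M)$.
\end{prop}

\begin{proof}
We use real coefficients. Let $F_0$ be the minimum of the moment map, normalized so that $\Phi(F_0)=0$, and let $F_1$ be the maximum. Theorem~\ref{th:morse}(1) gives $b_1(M)=b_1(F_0)$. There is nothing to prove if $F_0$ is a point. If $\dim F_0=4$, then $b_3(M)\ge b_3(F_0)=b_1(F_0)$. If $\dim F_0=6$, then $\dim M=8$, and $b_3(M)=b_5(M)\ge b_5(F_0)=b_1(F_0)$.

Suppose that $F_0$ is a surface. Then $b_3(M)=\sum_{\lambda_F=2}b_1(F)$. So it suffices to show that a class $a\in H^1(M)=H^1_{S^1}(M)$ which vanishes on all components of index two is zero.

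Let $y$ be the equivariant symplectic class, so that $y|_F=[\omega|_F]\pm\Phi(F)x$. The class $ya$ vanishes on $F_0$ for dimensional reasons, and it vanishes on the components of index two by assumption. It has degree three, and every other component has index at least four. Theorem~\ref{th:morse}(2) therefore gives $ya=0$.

Restricting to $F_1$ and taking the coefficient of $x$, we find that $a|_{F_1}=0$. Apply Theorem~\ref{th:morse}(2) to the inverse action, for which $F_1$ is the only component of index less than two. It gives $a=0$.
\end{proof}

\subsection{A six-dimensional example}

We close with the simplest instance of the construction. Let $V$ be a full link with both ends equal to $(\xi,0)$, and let $r$ be its number of walls. Let $M$ be the equivariant sum of $V$ with itself along $S_-$ and $S_+$. By Proposition~\ref{pr:kernels} we have $d_0=1$ and $d_1=d_2=0$, so Lemma~\ref{le:sum} gives $b_1=1$ and $b_3=0$. The circle acts on $M$ with $r$ fixed spheres, so $\chi(M)=2r$. The Betti numbers of $M$ are therefore
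$$
1,\ 1,\ r,\ 0,\ r,\ 1,\ 1 .
$$

The moment map of $V$ descends to a circle-valued map on $M$, which defines a generator $a$ of $H^1(M)$. For $u\in H^2(S)$, one might expect a class of degree three obtained by spreading $u$ over a level set in the direction of $a$. This class vanishes precisely when $u$ is the difference of the restrictions of a class on $V$ to its two ends. The Morse-Thom classes of the walls supply such a class for every $u$, including the reduced symplectic class. This is why $M$ has no cohomology in degree three.

\end{document}
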